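\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\title{A Short Proof of the Sharp Expansion of Blowup Solutions for
Liouville Equations with Singular Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study blowup solutions of $\Delta u+|x|^{2\alpha}H(x)e^u=0$ in the unit
disk, where $\alpha>0$ is not an integer. Starting from the uniform estimate
of Bartolucci-Chen-Lin-Tarantello, L. Zhang obtained an expansion of such
solutions with a sharp error term. We give a shorter proof of this expansion.
The solutions are compared with an exact non-radial solution, and the
difference is determined by a single linear estimate that comes from explicit
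formulas for ordinary differential equations.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35J60, 35B45, 53C21

\smallskip

\noindent{\bf Keywords:} Liouville equation, Singular source, Blowup analysis.

\section{Introduction}

Liouville type equations describe conformal metrics with prescribed Gauss
curvature, as well as vortices in self-dual gauge theories. Near a conical
point or a vortex point they reduce to a local equation with a power weight,
and degree counting and uniqueness problems require a precise description of
the solutions that concentrate there. This article concerns solutions
$u_i\in C^2(B_1)\cap C(\overline B_1)$ of
\begin{equation}\label{eq}
\Delta u_i+|x|^{2\alpha}H_i(x)e^{u_i}=0\quad\mbox{in } B_1\subset\mathbb R^2,
\qquad \alpha\in\mathbb R^+\setminus\mathbb N,
\end{equation}
that concentrate at the origin:
\begin{equation}\label{blow}
u_i(z_i)=\max_{B_1}u_i\to\infty,\quad z_i\to0,\quad
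0\mbox{ is the only blowup point in }\overline B_1 .
\end{equation}
The standing assumptions are
\begin{equation}\label{osc}
\max_{\partial B_1}u_i-\min_{\partial B_1}u_i\le C_0,\qquad
\int_{B_1}|x|^{2\alpha}H_ie^{u_i}\le C_0,
\end{equation}
\begin{equation}\label{H}
\frac1{C_1}\le H_i\le C_1,\qquad \|H_i\|_{C^3(B_1)}\le C_1 .
\end{equation}

For $\alpha=0$ the theory goes back to Brezis-Merle \cite{BM} and Li-Shafrir
\cite{LS}. Li \cite{Li} showed that the solutions stay within a bounded
distance of a standard bubble, and sharper estimates are due to Chen-Lin
\cite{CL1} and Zhang \cite{Z1}. For $\alpha>0$ the quantization of the mass
was proved by Bartolucci-Tarantello \cite{BT}. The counterpart of Li's estimate
is the following result of \cite{BCLT}.

\begin{thm}[Bartolucci-Chen-Lin-Tarantello]\label{thm1}
Under (\ref{eq})--(\ref{H}) there is a constant $C_*$, independent of $i$,
such that
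$$
\left|u_i(x)-\log\frac{e^{u_i(0)}}
{\big(1+\frac{H_i(0)}{8(1+\alpha)^2}e^{u_i(0)}|x|^{2\alpha+2}\big)^2}\right|
\le C_*\quad\mbox{in } B_1 .
$$
\end{thm}

We also use the classification theorem of Prajapat-Tarantello \cite{PT}: for
$\alpha\in\mathbb R^+\setminus\mathbb N$, the only solution of
\begin{equation}\label{entire}
\Delta v+8(1+\alpha)^2|y|^{2\alpha}e^v=0\ \mbox{ in }\mathbb R^2,\qquad
\int_{\mathbb R^2}|y|^{2\alpha}e^v<\infty,\qquad v(0)=0
\end{equation}
is $v=-2\log(1+|y|^{2\alpha+2})$.

Let $\psi_i$ be the harmonic function in $B_1$ with boundary values
$u_i-\frac1{2\pi}\int_{\partial B_1}u_i\,dS$. Thus $\psi_i(0)=0$ and
$|\psi_i|\le C_0$. Put $V_i=H_ie^{\psi_i}$ and
\begin{equation}\label{Lambda}
\Lambda_1=-\frac{\pi}{V_i(0)(1+\alpha)\sin\frac{\pi}{1+\alpha}}
\left(\frac{8(1+\alpha)^2}{V_i(0)}\right)^{\frac1{1+\alpha}},\qquad
\Lambda_2=-\frac{\Lambda_1}{V_i(0)} .
\end{equation}
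Our purpose is to give a short proof of the main theorem of Zhang \cite{Z2}.

\begin{thm}[Zhang]\label{thm2}
Under (\ref{eq})--(\ref{H}) we have, in $B_1$,
\begin{align*}
u_i(x)={}&\log\frac{e^{u_i(0)}}
{\big(1+\frac{V_i(0)}{8(1+\alpha)^2}e^{u_i(0)}|x|^{2\alpha+2}\big)^2}
+\psi_i(x)\\
&-\frac{2(1+\alpha)}{\alpha V_i(0)}\,
\frac{\nabla V_i(0)\cdot x}
{1+\frac{V_i(0)}{8(1+\alpha)^2}e^{u_i(0)}|x|^{2\alpha+2}}\\
&+\Big(\Lambda_1\Delta V_i(0)+\Lambda_2|\nabla V_i(0)|^2\Big)
\log\Big(2+e^{\frac{u_i(0)}{2(1+\alpha)}}|x|\Big)e^{-\frac{u_i(0)}{1+\alpha}}
+R_i(x),
\end{align*}
where $\sup_{B_1}|R_i|\le C(\alpha,C_0,C_1)\,e^{-\frac{u_i(0)}{1+\alpha}}$ for
all large $i$.
\end{thm}

This bound on $R_i$ is the one that the argument in \cite{Z2} addresses. A
sentence following the statement in \cite{Z2} says that the same bound holds
for the $C^3$ norm. That cannot be taken literally, because $R_i$ need not be
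differentiable at $0$ (Remark \ref{example}). The corresponding scale
invariant bounds for three derivatives do hold in the interior, and we prove
them in Proposition \ref{deriv}.

The proof in \cite{Z2} rests on the same two results as ours, Theorem
\ref{thm1} and the classification of (\ref{entire}). It then improves the
approximation in stages. It uses a uniqueness lemma for the linearized
equation, two rounds of a contradiction argument with the Green's function,
correction terms for the first and second Fourier modes, an integral identity
for the boundary value, and a barrier argument. Sharp estimates for the
singular mean field equation were also obtained by Chen-Lin \cite{CL2}.
Bartolucci-Yang-Zhang \cite{BYZ} carried the expansion to higher order to prove
uniqueness of blowup solutions; see also Wu-Zou \cite{WZ}.

We replace these stages by two observations. First, the equation has an
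explicit non-radial solution whose coefficient function agrees with $V_i$ to
first order at $0$. Comparing with it, we need no correction terms. Second,
variation of constants gives a linear estimate that bounds a solution and
identifies its logarithmic part at the same time. The nonlinear terms are then
absorbed in one step, and the coefficient of the logarithm is a single Beta
integral.

The tools have earlier sources. The exact solution is an instance of
Liouville's formula \cite{Lio}. Non-radial solutions given by this formula
serve as approximate solutions in the existence results of Baraket-Pacard
\cite{BP} and Esposito \cite{E}. The fundamental solutions of the non-radial
modes appear, in other variables, in \cite{Z2}. Solving mode by mode and
summing bounds of order $k^{-2}$ was used by Wu \cite{W} to construct blowup
solutions. Our contribution is to combine these devices into a direct proof of
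the a priori expansion.

Section 2 contains the proof of Theorem \ref{thm2}. The appendix, which is not
used in that proof, treats the derivatives of $R_i$.

\section{Proof of Theorem \ref{thm2}}

We write $\beta=1+\alpha$, omit the index $i$, and assume that $i$ is large.
The constants $C$, and those implied by $O(\cdot)$, depend only on
$\alpha,C_0,C_1$. Constants denoted by $C_*$ may also depend on the constant in
Theorem \ref{thm1}.

\subsection{A linear lemma}

Let $\tau(t)=\beta\tanh\beta t$ and $\rho(t)=2\tau'(t)=2\beta^2\cosh^{-2}\beta t$.
Then
\begin{equation}\label{tau}
\tau'+\tau^2=\beta^2,\qquad \tau''+\rho\tau=0,\qquad
0<\rho\le8\beta^2e^{-2\beta|t|}.
\end{equation}
For a function $F(t,\theta)$ on the half cylinder $(-\infty,T]\times S^1$ we set
$$
\|F\|=\sup e^{2\alpha|t|}|F|,\qquad
F_k(t)=\frac1{2\pi}\int_0^{2\pi}F(t,\theta)e^{-\mathrm ik\theta}\,d\theta .
$$
We also write $t_+=\max\{t,0\}$.

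\begin{lem}\label{lem}
There are $T_0,C>0$, depending only on $\alpha$, with the following property.
Let $T\ge T_0$, and let $w$ be a real continuous function on
$(-\infty,T]\times S^1$, of class $C^2$ in the interior, with
$w(T,\cdot)\in C^2(S^1)$. Suppose that
$$
w_{tt}+w_{\theta\theta}+\rho w=F,\qquad \|F\|<\infty,\qquad
w\to0\mbox{ uniformly as }t\to-\infty .
$$
Then
\begin{equation}\label{lin}
|w-m\,t_+|\le C\Big(\|F\|+\max_{S^1}|w_{\theta\theta}(T,\cdot)|\Big),\qquad
\mbox{where}\quad m=\frac1\beta\int_{-\infty}^T\tau F_0\,dt .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem}:}
The Fourier coefficients satisfy $w_k''+(\rho-k^2)w_k=F_k$.

Let $k\ge1$. By (\ref{tau}), the functions $\phi_\pm=e^{\pm kt}(k\mp\tau)$
solve the homogeneous equation, and
$\phi_+'\phi_--\phi_+\phi_-'=2k(k^2-\beta^2)$. This is not zero, since $\beta$
is not an integer. A particular solution is therefore
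$$
p(t)=-\frac1{2k(k^2-\beta^2)}
\left(\phi_-(t)\int_{-\infty}^t\phi_+F_k\,ds+\phi_+(t)\int_t^T\phi_-F_k\,ds\right),
$$
and
$$
|p(t)|\le\frac{(k+\beta)^2\,\|F\|}{2k|k^2-\beta^2|}\int_{\mathbb R}e^{-k|t-s|}\,ds
\le\frac{C}{k^2}\|F\| .
$$
The difference $w_k-p$ is a bounded solution of the homogeneous equation, so
it is a multiple of $\phi_+$. Choose $T_0>0$ with
$\beta-\tau(T_0)\le\frac12\mathrm{dist}(\beta,\mathbb Z)$. Then
$|\phi_+(t)/\phi_+(T)|\le2(k+\beta)/|k-\beta|\le C$ for $t\le T$. Hence
$$
|w_k|\le|p|+C|w_k(T)-p(T)|
\le\frac C{k^2}\Big(\|F\|+\max_{S^1}|w_{\theta\theta}(T,\cdot)|\Big).
$$
Since $w_{-k}=\overline{w_k}$, summing over $k$ shows that $|w-w_0|$ is bounded
by the right hand side of (\ref{lin}).

For $k=0$ the homogeneous solutions are $\tau$ and $\chi=t\tau-1$, with
$\tau\chi'-\tau'\chi=\beta^2$. No nontrivial combination of them tends to $0$
at $-\infty$. Therefore
$$
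w_0(t)=\frac{\chi(t)}{\beta^2}\int_{-\infty}^t\tau F_0\,ds
-\frac{\tau(t)}{\beta^2}\int_{-\infty}^t\chi F_0\,ds
=\frac{t\tau(t)}{\beta^2}\int_{-\infty}^t\tau F_0\,ds+O(\|F\|).
$$
The last integral is $O(e^{-2\alpha|t|}\|F\|)$ for $t\le0$, and it equals
$\beta m+O(e^{-2\alpha t}\|F\|)$ for $t\ge0$. As $t\tau(t)=\beta|t|+O(1)$ and
$|m|\le C\|F\|$, we obtain $w_0=m\,t_++O(\|F\|)$. $\Box$

\subsection{Comparison with an exact solution}

Define $\varepsilon$, $h$, $v$ and $U$ by
$$
\varepsilon^{-2\beta}=\frac{V(0)e^{u(0)}}{8\beta^2},\qquad h=\frac V{V(0)},\qquad
v=u-\psi-u(0),\qquad U=-2\log\big(1+|x/\varepsilon|^{2\beta}\big).
$$
Theorem \ref{thm1} at $x=z_i$ gives $u(0)\to\infty$, so $\varepsilon\to0$.
Because $\psi$ is harmonic and $|\psi|\le C_0$, we have $h\le C$ in $B_1$ and
$\|h\|_{C^3(B_{3/4})}\le C$. Taylor's formula for $h$ at $0$ therefore holds in
all of $B_1$ with remainder $O(|x|^3)$. The function $v$ is constant on
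$\partial B_1$, and
\begin{equation}\label{v}
\Delta v+8\beta^2\varepsilon^{-2\beta}|x|^{2\alpha}he^v=0,\qquad v(0)=0,\qquad
|v-U|\le C_* .
\end{equation}
By (\ref{v}) and interior estimates, the functions $y\mapsto v(\varepsilon y)$
are precompact in $C^1_{loc}(\mathbb R^2)$, and every limit solves
(\ref{entire}). Thus
\begin{equation}\label{conv}
(v-U)(\varepsilon y)\to0\quad\mbox{locally uniformly in }y\in\mathbb R^2 .
\end{equation}

Identify $\mathbb R^2$ with $\mathbb C$. Let $b\in\mathbb C$ be given by
$2\,\mathrm{Re}(bx)=\nabla h(0)\cdot x$, let $c=\beta b/\alpha$, and set
$$
W=-2\log\big(|1+cx|^2+|x/\varepsilon|^{2\beta}\big),\qquad q=|1+bx|^2 .
$$
For holomorphic $f,g$ without common zeros,
$$
\Delta\log(|f|^2+|g|^2)=\frac{4|fg'-f'g|^2}{(|f|^2+|g|^2)^2}.
$$
Take $f=1+cx$ and a local branch of $g=(x/\varepsilon)^\beta$. Then
$fg'-f'g=\beta\varepsilon^{-\beta}x^\alpha(1+bx)$, so
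\begin{equation}\label{W}
\Delta W+8\beta^2\varepsilon^{-2\beta}|x|^{2\alpha}qe^W=0,\qquad W(0)=0 .
\end{equation}
Since $h(0)=1$ and $q=1+\nabla h(0)\cdot x+\frac14|\nabla h(0)|^2|x|^2$, we have
\begin{equation}\label{hq}
h-q=O(|x|^2),\qquad
\frac1{2\pi}\int_0^{2\pi}(h-q)(re^{\mathrm i\theta})\,d\theta
=\frac{r^2}4\Delta\log h(0)+O(r^3).
\end{equation}
Next,
\begin{equation}\label{A}
W-U=-2\log(1+A),\qquad
A=\frac{2\,\mathrm{Re}(cx)+|cx|^2}{1+|x/\varepsilon|^{2\beta}}
=O(\min\{|x|,\varepsilon\}).
\end{equation}
Using $|x|^2\le\varepsilon^2(1+|x/\varepsilon|^{2\beta})$, we get
\begin{equation}\label{WU}
W-U=-\frac{2\beta}{\alpha}\,\frac{\nabla h(0)\cdot x}{1+|x/\varepsilon|^{2\beta}}
+O(\varepsilon^2).
\end{equation}
So $W$ already contains the gradient term of Theorem \ref{thm2}, and it remains
to study $w=v-W$.

We use the coordinates $x=\varepsilon e^{t+\mathrm i\theta}$, where
$t\le T:=\log(1/\varepsilon)$. In these coordinates
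$|x|^2\Delta=\partial_t^2+\partial_\theta^2$ and
$8\beta^2|x/\varepsilon|^{2\beta}e^U=\rho(t)$. Subtracting (\ref{W}) from
(\ref{v}) gives
\begin{equation}\label{w}
w_{tt}+w_{\theta\theta}+\rho w=F:=-\rho e^{W-U}(h-q)+E,
\end{equation}
where
$$
E=\rho\big(w-he^{W-U}(e^w-1)\big).
$$

\begin{prop}\label{prop1}
We have $\|E\|\le C_*\varepsilon^3$ and $w=m\,t_++O(\varepsilon^2)$, where $m$
is defined in (\ref{lin}).
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop1}:}
Let $\eta=\sup e^{-|t|}|w|$. By (\ref{v}), (\ref{conv}) and (\ref{A}),
$|w|\le C_*$ and $w\to0$ uniformly on bounded intervals of $t$. Hence
$\eta\to0$.

Since $he^{W-U}=1+O(|x|)$, we have $|E|\le C_*\rho\,(|x|+|w|)|w|$. Now
$$
e^{2\alpha|t|}\rho\le Ce^{-2|t|},\qquad |x|\le\varepsilon e^{|t|},\qquad
|w|\le\eta e^{|t|}.
$$
Together with (\ref{hq}), these inequalities give
\begin{equation}\label{F}
\|E\|\le C_*(\varepsilon+\eta)\eta,\qquad \|F\|\le C\varepsilon^2+\|E\| .
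\end{equation}
At the two ends of the cylinder we have $w\to0$ as $t\to-\infty$, because
$v(0)=W(0)=0$, and
$$
w(T,\theta)=\mbox{const}
+2\log\big(1+\varepsilon^{2\beta}|1+ce^{\mathrm i\theta}|^2\big).
$$
Thus $|w_{\theta\theta}(T,\cdot)|\le C\varepsilon^2$. Lemma \ref{lem} and the
bound $|m|\le C\|F\|$ yield
$$
\eta\le C(\|F\|+\varepsilon^2)\le C\varepsilon^2+C_*(\varepsilon+\eta)\eta .
$$
As $\varepsilon+\eta\to0$, the last term is absorbed and
$\eta\le C\varepsilon^2$. Then (\ref{F}) gives $\|E\|\le C_*\varepsilon^3$ and
$\|F\|\le C\varepsilon^2$, and (\ref{lin}) gives $w=m\,t_++O(\varepsilon^2)$.
$\Box$

\subsection{The logarithmic term}

Since $\varepsilon^2=(8\beta^2/V(0))^{1/\beta}e^{-u(0)/\beta}$, the coefficient
of the logarithm in Theorem \ref{thm2} is
\begin{equation}\label{mu}
\mu:=\big(\Lambda_1\Delta V(0)+\Lambda_2|\nabla V(0)|^2\big)e^{-u(0)/\beta}
=-\frac{\pi\,\Delta\log h(0)}{\beta\sin(\pi/\beta)}\,\varepsilon^2 .
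\end{equation}

\begin{prop}\label{prop2}
Let $\gamma=\min\{\alpha,1\}$. Then $|m-\mu|\le C_*\varepsilon^{2+\gamma}$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop2}:}
By (\ref{w}), (\ref{hq}) and $e^{W-U}=1+O(|x|)$,
$$
F_0=-\frac{\varepsilon^2}4\Delta\log h(0)\,\rho e^{2t}+O(\rho|x|^3)+E_0 .
$$
For $t\le T$ we have
$\rho|x|^3\le\rho|x|^{2+\gamma}\le C\varepsilon^{2+\gamma}e^{-\alpha|t|}$ and
$|E_0|\le C_*\varepsilon^3e^{-2\alpha|t|}$. Moreover
$\int_T^\infty\rho e^{2t}dt\le C\varepsilon^{2\alpha}$. Therefore
$$
\left|m+\frac{\varepsilon^2}{4\beta}\Delta\log h(0)
\int_{\mathbb R}\tau\rho e^{2t}\,dt\right|\le C_*\varepsilon^{2+\gamma}.
$$
Using $\tau\rho=-\tau''$, integrating by parts and substituting
$s=e^{2\beta t}$, we find
$$
\int_{\mathbb R}\tau\rho e^{2t}\,dt=\int_{\mathbb R}\rho e^{2t}\,dt
=4\beta\int_0^\infty\frac{s^{1/\beta}}{(1+s)^2}\,ds
=\frac{4\pi}{\sin(\pi/\beta)} .
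$$
The claim follows from (\ref{mu}). $\Box$

\medskip

We can now conclude. For large $i$ we have $|m-\mu|T\le\varepsilon^2$. Also
$\mu=O(\varepsilon^2)$, and $\varepsilon$ is comparable to
$\delta:=e^{-u(0)/(2\beta)}$, so that $t_+=\log(2+|x|/\delta)+O(1)$.
Proposition \ref{prop1} therefore gives
\begin{equation}\label{final}
w=\mu\log(2+|x|/\delta)+O(\varepsilon^2)\quad\mbox{in } B_1 .
\end{equation}
Inserting (\ref{WU}) and (\ref{final}) into
$$
u=\big(u(0)+U\big)+\psi+(W-U)+w
$$
proves Theorem \ref{thm2}. $\Box$

\section{Appendix}

Here we estimate the derivatives of the remainder $R=R_i$, keeping the notation
of Section 2. Let $\ell=\frac12\log(4+|x|^2/\delta^2)$, and let $\tilde R$ be
the remainder in Theorem \ref{thm2} when $\log(2+|x|/\delta)$ is replaced by
the smooth function $\ell$.

\begin{prop}\label{deriv}
For large $i$, $\tilde R$ is of class $C^3$ in $B_{1/2}$. For $0\le j\le3$ and
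$0<|x|<\frac12$,
$$
(\delta+|x|)^j|\nabla^j\tilde R(x)|+|x|^j|\nabla^jR(x)|\le C\delta^2 .
$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{deriv}:}
The function $R-\tilde R=\mu(\ell-\log(2+|x|/\delta))$ satisfies the bound
claimed for $R$, so it suffices to treat $\tilde R$. By (\ref{A}),
$$
\tilde R=(w-\mu\ell)+S,\qquad
S=2\big(A-\log(1+A)\big)-\frac{2|cx|^2}{1+|x/\varepsilon|^{2\beta}} .
$$
Put $x=r\xi$. We work either on the disk $|\xi|<2$ with $r=\varepsilon$, or on
the annulus $\frac12<|\xi|<\frac32$ with $\varepsilon\le r\le\frac12$. All
norms below are taken in $\xi$, and the domain is shrunk slightly at each use
of an interior estimate. We must show that $\|\tilde R\|_{C^3}\le C\varepsilon^2$.

Since $\xi|\xi|^{2\beta}$ is of class $C^3$, direct differentiation gives
$\|A\|_{C^3}\le C\varepsilon$ and $\|S\|_{C^3}\le C\varepsilon^2$. Next, by
(\ref{v}) and (\ref{W}),
$$
\Delta_\xi w=-|\xi|^{2\alpha}G,\qquad G=a\big(h(e^w-1)+h-q\big),\qquad
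a=8\beta^2(r/\varepsilon)^{2\beta}e^W .
$$
Here
$$
\|a\|_{C^2}\le C(\varepsilon/r)^{2\beta},\qquad \|h\|_{C^2}\le C,\qquad
\|h-q\|_{C^2}\le Cr^2,
$$
and $|w|\le C\varepsilon^2\log(2+r/\varepsilon)$ by (\ref{final}). Hence
$|G|\le C\varepsilon^2$. With $\sigma=\min\{\alpha,\frac12\}$, interior
$W^{2,p}$ estimates give
$\|w\|_{C^{1,\sigma}}\le C\varepsilon^2\log(2+r/\varepsilon)$, and therefore
$\|G\|_{C^{1,\sigma}}\le C\varepsilon^2$.

It follows that $\||\xi|^{2\alpha}G\|_{C^{1,\sigma}}\le C\varepsilon^2$. On the
annulus this is immediate. On the disk we have $G(0)=0$, so
$$
\nabla(|\xi|^{2\alpha}G)=|\xi|^{2\alpha}\nabla G
+2\alpha|\xi|^{2\alpha-2}\xi\int_0^1\xi\cdot\nabla G(s\xi)\,ds,
$$
and the functions $|\xi|^{2\alpha-2}\xi_j\xi_k$ belong to $C^\sigma$. Finally,
$\|\Delta_\xi\ell\|_{C^2}\le C$, and $|w-\mu\ell|\le C\varepsilon^2$ by
(\ref{final}). The Schauder estimate gives
$\|w-\mu\ell\|_{C^3}\le C\varepsilon^2$. $\Box$

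\begin{rem}\label{example}\rm
If $\mu\ne0$, then $R$ is not differentiable at $0$, because $\tilde R$ is and
$\log(2+|x|/\delta)$ is not. This case occurs. Take $H_i=e^{|x|^2}$, and let
$u_i$ be the radial solution of (\ref{eq}) with $u_i(0)=i$. By continuous
dependence for the radial equation,
$v(\varepsilon y)\to-2\log(1+|y|^{2\beta})$ in $C^1_{loc}$. Since $-ru_i'(r)$ is
increasing, there is a fixed $L$ such that $-ru_i'(r)\ge3\beta$ for
$r\ge L\varepsilon$ and large $i$. Thus $v\le C-3\beta\log(r/\varepsilon)$ in
that range, which gives (\ref{blow}) and (\ref{osc}). Here $\psi_i=0$ and
$\Delta\log h(0)=4$, so $\mu\neq0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} S. Baraket, F. Pacard, Construction of singular limits for a
semilinear elliptic equation in dimension 2, Calc. Var. Partial Differential
Equations 6 (1998), 1--38.

\bibitem{BCLT} D. Bartolucci, C.-C. Chen, C.-S. Lin, G. Tarantello, Profile of
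blow-up solutions to mean field equations with singular data, Comm. Partial
Differential Equations 29 (2004), 1241--1265.

\bibitem{BT} D. Bartolucci, G. Tarantello, Liouville type equations with
singular data and their applications to periodic multivortices for the
electroweak theory, Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{BYZ} D. Bartolucci, W. Yang, L. Zhang, Asymptotic analysis and
uniqueness of blowup solutions of non-quantized singular mean field equations,
arXiv:2401.12057.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for
solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential
Equations 16 (1991), 1223--1253.

\bibitem{CL1} C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of
multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002),
728--771.

\bibitem{CL2} C.-C. Chen, C.-S. Lin, Mean field equations of Liouville type
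with singular data: sharper estimates, Discrete Contin. Dyn. Syst. 28 (2010),
1237--1272.

\bibitem{E} P. Esposito, Blowup solutions for a Liouville equation with
singular data, SIAM J. Math. Anal. 36 (2005), 1310--1345.

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes,
Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LS} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of
$-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994),
1255--1270.

\bibitem{Lio} J. Liouville, Sur l'\'equation aux diff\'erences partielles
$\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$, J. Math. Pures Appl.
18 (1853), 71--72.

\bibitem{PT} J. Prajapat, G. Tarantello, On a class of elliptic problems in
$\mathbb R^2$: symmetry and uniqueness results, Proc. Roy. Soc. Edinburgh
Sect. A 131 (2001), 967--985.

\bibitem{W} L. Wu, Simple blow-up solutions of singular Liouville equations,
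arXiv:2305.07264.

\bibitem{WZ} L. Wu, W. Zou, A simple proof of the uniqueness of blow-up
solutions of mean field equations, arXiv:2601.14306.

\bibitem{Z1} L. Zhang, Blowup solutions of some nonlinear elliptic equations
involving exponential nonlinearities, Comm. Math. Phys. 268 (2006), 105--133.

\bibitem{Z2} L. Zhang, Asymptotic behavior of blowup solutions for elliptic
equations with exponential nonlinearity and singular data, Commun. Contemp.
Math. 11 (2009), 395--411; arXiv:0810.5143.

\end{thebibliography}

\end{document}
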